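\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NS}{\mathbb{S}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\Engel}{\mathfrak{E}}
\newcommand{\Flags}{\mathfrak{F}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{A short proof of the existence $h$--principle for Engel structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58A30.}

\begin{abstract}
Casals, P\'erez, del Pino and Presas showed that the inclusion of Engel structures into formal Engel structures is surjective on homotopy groups. We give a self--contained proof in which the Engel structure, and its homotopy to the formal data, are given by formulas. It uses only flowboxes, partitions of unity and the multiplication of quaternions.
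\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We begin by recalling the existence problem and its known solutions, and then state the theorem and outline the new argument. Manifolds are smooth and have no boundary. They need not be compact or orientable.

\subsection{Motivation}

A $2$--distribution $\SD$ on a $4$--manifold $M$ is an \textbf{Engel structure} if $\SE=[\SD,\SD]$ has rank $3$ and $[\SE,\SE]=TM$. The bracket $\SE\times\SE\to TM/\SE$ then has a kernel $\SW$ of rank $1$, which lies in $\SD$. The bundles $\SE$ and $TM/\SW$ are canonically oriented by the triples $(V,V',[V,V'])$, where $(V,V')$ is any local frame of $\SD$ or of $\SE/\SW$, respectively. Accordingly, a \textbf{formal Engel structure} is a full flag $\SW\subset\SD\subset\SE\subset TM$ with orientations of $\SE$ and $TM/\SW$. Subsection \ref{ssec:orient} comments on this convention.

T.~Vogel \cite{Vo} constructed an Engel structure on every parallelizable $4$--manifold. R.~Casals, J.L.~P\'erez, \'A.~del Pino and F.~Presas \cite{CPPP} then realized every formal class, also in families. Their argument combines D.~McDuff's $h$--principle for even--contact structures, a triangulation obtained by Thurston's jiggling, and a filling of the top cells based on J.~Little's classification of convex curves in $\NS^2$ \cite{Li}.

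The theorem has since been reproved as part of two classification results. The work on loose Engel structures \cite{CdPP} reduces it to an extension problem in balls, solved by multiplying loops with Little's homotopy and spreading them out. The work on overtwisted Engel structures \cite{dPV} fills the balls by means of Engel--Lutz twists. The proof below has no triangulation and no extension problem. It uses no other $h$--principle and no result on homotopies of convex curves.

\subsection{Statement of the results}

Write $\Engel(M)$ and $\Flags(M)$ for the spaces of Engel structures and of formal Engel structures, and $\iota:\Engel(M)\to\Flags(M)$ for the inclusion. Flags carry the compact--open topology; the proof is the same for its $C^0$ and $C^\infty$ versions.

\begin{theorem}[\cite{CPPP}]\label{thm:main}
For any $4$--manifold $M$, the inclusion $\iota$ is surjective on $\pi_k$ for all $k\geq0$. More precisely:
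\begin{itemize}
\item[a.] Every map $\NS^k\to\Flags(M)$ is homotopic to a map into $\Engel(M)$.
\item[b.] Every path component of $\Flags(M)$ contains an Engel structure $\SD$ such that $\pi_k(\Engel(M),\SD)\to\pi_k(\Flags(M),\SD)$ is onto for all $k\geq1$.
\end{itemize}
\end{theorem}

Part (a) is the form in which surjectivity is proved in \cite[Section 5]{CPPP}, where spheres are deformed freely. Part (b) adds control of the base point, which can be any Engel structure produced by our construction.

The definitions extend to a manifold $P$ with a foliation $\SF$ of rank $4$, upon replacing $TM$ by $T\SF$. We obtain the foliated theorem of \cite{CPPP} at the same time.

\begin{theorem}\label{thm:folia}
Statements (a) and (b) hold for the inclusion $\Engel(\SF)\to\Flags(\SF)$ of leafwise Engel structures into formal leafwise Engel structures.
\end{theorem}

\subsection{Structure of the paper}

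The idea is easiest to see when $M$ is closed and the formal data is a frame $(Y,E_1,E_2,E_3)$. Identify $E_1,E_2,E_3$ with the quaternions $\qi,\qj,\qk$. A plane field $\langle Y,X\rangle$ is Engel if $X$ runs fast enough around a circular cone as we flow along $Y$. To arrange this one would like an angle $f$ with $Yf=1$, and on a closed manifold there is no such function.

However, $M$ is always the union of \emph{two} open sets carrying real functions $f_0$ and $f_1$ with $Yf_0=1$ and $Yf_1=1$. A unit quaternion has room for two phases, so with a cut--off $\beta$ we can set
\[
q=\cos\beta\; e^{\qi Nf_0/2}+\sin\beta\;\qj\, e^{\qi Nf_1/2},\qquad \SD=\langle\, Y,\ q(\qi-\qk)\bar q\,\rangle .
\]
For large $N$ this is an Engel structure. It lies in the given formal class because $q$ is contracted by scaling first $N$, and then $\beta$, to zero.

Section \ref{sec:prelim} translates the problem into the language of frames. Section \ref{sec:clocks} constructs $f_0$ and $f_1$, and Section \ref{sec:spin} verifies the formula. Section \ref{sec:proof} deduces Theorems \ref{thm:main} and \ref{thm:folia}.

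\subsection{Acknowledgements}

Several ideas are borrowed. Lemma \ref{lem:engel} is the convexity criterion of \cite[Section 2]{CPPP}, which goes back to \'E.~Cartan's Lorentzian prolongation. Seeking convexity everywhere, along a line field transverse to the formal kernel, is the strategy of \cite{CdPP}. That a fast circle stays convex when carried by a slowly moving frame is a standard device for locally convex curves, as is lifting their frames to the spin group; see \cite{Li,Sa,SS}. The factor $\qj$ in our formula reverses the axis of rotation, much as the four--leaf clover of \cite{CPPP} reverses the direction of travel along the equator. The transversals in Section \ref{sec:clocks} are a simple variant of the disjoint local cross--sections of R.~Bowen and P.~Walters \cite{BW}. To our knowledge, what is new is the use of two time functions and their combination into a single quaternion.

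\section{Preliminaries on Engel structures}\label{sec:prelim}

This section encodes formal Engel structures by frames and recalls a sufficient condition for being Engel. From Subsection \ref{ssec:frames} onwards we work on an $n$--manifold $P$ with a foliation $\SF$ of rank $4$, and all vector fields are tangent to $\SF$. On a first reading one may take $P=M$ and $T\SF=TM$.

\subsection{The two orientations}\label{ssec:orient}

Up to a contractible choice, the two orientations are the isomorphisms $\det\SD\cong\SE/\SD$ and $\det(\SE/\SW)\cong TM/\SE$ in the usual definition of a formal Engel structure \cite[Section 2.1]{CdPP}.

The 2015 preprint of \cite{CPPP} lists only the orientation of $\SE$. The other one enters there through McDuff's theorem, and it cannot be omitted. For instance, on $\R^4/\mathbb{Z}^4$ the flag
\[
\langle\cos(\pi x_4)\partial_1+\sin(\pi x_4)\partial_2\rangle\subset\langle\partial_1,\partial_2\rangle\subset\langle\partial_1,\partial_2,\partial_3\rangle
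\]
has $\SE$ orientable and $TM/\SW$ non--orientable, so it is not homotopic to an Engel flag. In the language of that preprint, Theorem \ref{thm:main} says that an $\NS^k$--family of flags with oriented $\SE$ deforms to an Engel family if and only if $TM/\SW$ is orientable over $M\times\NS^k$.

\subsection{Signed frames}\label{ssec:frames}

The bundles $\SW$ and $\SD/\SW$ may be non--orientable, so we allow frames to be ambiguous by two signs.

\begin{definition}
A \textbf{signed frame} is a collection of local frames $(Y,E_1,E_2,E_3)$ of $T\SF$, whose domains cover $P$ and which differ on overlaps by changes
\begin{equation}\label{eq:signs}
(Y,E_1,E_2,E_3)\longmapsto(aY,\ bE_1,\ abE_2,\ bE_3),\qquad a,b\in\{\pm1\}.
\end{equation}
\end{definition}

A signed frame induces a formal Engel structure. Its flag is
\[
\SW=\langle E_1\rangle,\qquad \SD=\langle Y,E_1\rangle,\qquad \SE=\langle Y,E_1,E_2\rangle,
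\]
with $\SE$ oriented by $(Y,E_1,E_2)$ and $T\SF/\SW$ by $(Y,E_2,E_3)$. Both orientations are preserved by \eqref{eq:signs}.

Conversely, once a metric is fixed, every formal Engel structure is induced by a unique orthonormal signed frame. Indeed, the flag determines the four vectors up to sign, and the two orientations determine the signs of $E_2$ and $E_3$ from those of $Y$ and $E_1$, as in \eqref{eq:signs}.

\subsection{The Engel condition}

Let $Z$ and $X$ be vector fields, each defined up to sign, and write $\dot X=[Z,X]$ and $\ddot X=[Z,\dot X]$. Replacing $(Z,X)$ by $(aZ,bX)$ changes $(Z,X,\dot X,\ddot X)$ exactly as in \eqref{eq:signs}.

\begin{lemma}\label{lem:engel}
If $(Z,X,\dot X,\ddot X)$ is a signed frame, then $\SD=\langle Z,X\rangle$ is Engel, and it is homotopic in $\Flags(\SF)$ to the formal Engel structure induced by this frame.
\end{lemma}

\begin{proof}
We have $[\SD,\SD]=\SE=\langle Z,X,\dot X\rangle$ and $[Z,\dot X]=\ddot X\notin\SE$, so $\SD$ is Engel. Define $c$ by $[X,\dot X]\equiv c\ddot X$ modulo $\SE$. The brackets of $X-cZ$ with $Z$, $X$ and $\dot X$ lie in $\SE$, so $X-cZ$ spans the kernel $\SW$. A change of signs multiplies $c$ by $ab$, hence
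\[
(Z,\ X-scZ,\ \dot X,\ \ddot X),\qquad s\in[0,1],
\]
is a homotopy of signed frames. For $s=1$ it induces the flag of $\SD$ and its canonical orientations $(Z,X,[Z,X])$ and $(Z,\dot X,[Z,\dot X])$.
\end{proof}

\section{Two clocks}\label{sec:clocks}

Let $Y$ be a nowhere vanishing vector field on $P$, defined up to sign. Here we show that two open sets suffice to keep time along its orbits, whatever their dynamics.

\begin{definition}
A \textbf{clock} for $Y$ on an open set $U$ is a smooth real function $f$ on $U$ with $Yf=1$. It shares the sign ambiguity of $Y$: each local choice of $Y$ comes with a function $f$, and the choice $-Y$ comes with $-f$.
\end{definition}

\begin{proposition}\label{prop:clocks}
There is an open cover $P=U_0\cup U_1$ such that, for every smooth function $\eps>0$, the field $\eps Y$ has a clock $f_0$ on $U_0$ and a clock $f_1$ on $U_1$.
\end{proposition}

\begin{proof}
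A \textbf{flowbox} is an embedded copy of $Q\times[0,\ell]$, with $Q$ a compact $(n-1)$--cube and coordinates $(x,t)$, on which $Y=\pm\partial_t$. Its \textbf{lid} is $Q\times\{\ell\}$.

Take a locally finite family of flowboxes $C_\alpha$ whose interiors cover $P$, and a partition of unity $\phi_\alpha$ with supports in these interiors. Let $\Sigma_0$ be the union of the lids, a closed set, and put $U_0=P\setminus\Sigma_0$. For the choice $Y=\pm\partial_t$ on $C_\alpha$, define
\[
g_\alpha(x,t)=\pm\int_0^t\frac{\phi_\alpha}{\eps}(x,\tau)\,d\tau,
\]
and extend $g_\alpha$ by zero outside $C_\alpha$. It vanishes near the bottom and the sides of $C_\alpha$. Thus, away from the lid, it is smooth and satisfies $\eps Yg_\alpha=\phi_\alpha$. It follows that $f_0=\sum g_\alpha$ is a clock for $\eps Y$ on $U_0$.

The lids are compact, transverse to $Y$ and locally finite, so $\Sigma_0$ meets each compact arc of an orbit in a finite set. Hence every point of $P$ is interior to an arbitrarily short arc that ends in $U_0$. Thickening the arc gives an arbitrarily small flowbox around the point with lid in $U_0$. We can therefore choose a second locally finite family of flowboxes, with interiors covering $P$, such that the union $\Sigma_1$ of their lids is disjoint from $\Sigma_0$. The same formula gives a clock $f_1$ on $U_1=P\setminus\Sigma_1$, and $U_0\cup U_1=P$.
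\end{proof}

\section{Spinning the frame}\label{sec:spin}

We now use the two clocks to prove the following statement, which by Lemma \ref{lem:engel} settles the existence problem.

\begin{theorem}\label{thm:spin}
Every signed frame $(Y,E_1,E_2,E_3)$ is homotopic, through signed frames, to one of the form $(Z,X,\dot X,\ddot X)$.
\end{theorem}

Identify $\R^3$ with the imaginary quaternions and abbreviate the frame to $(Y,E)$, where $E(x_1\qi+x_2\qj+x_3\qk)=x_1E_1+x_2E_2+x_3E_3$. The automorphism $\sigma(x)=\qj x\qj^{-1}$ of the quaternions fixes $\qj$ and negates $\qi$ and $\qk$. So the changes \eqref{eq:signs} are generated by
\begin{equation}\label{eq:generators}
(Y,E)\longmapsto(Y,-E)\qquad\text{and}\qquad(Y,E)\longmapsto(-Y,-E\circ\sigma).
\end{equation}

\subsection{The rotated frame}

Let $U_0,U_1$ be given by Proposition \ref{prop:clocks}. Their complements are closed and disjoint, so there is a smooth function $\beta:P\to[0,\pi/2]$ equal to $\pi/2$ near $P\setminus U_0$ and to $0$ near $P\setminus U_1$. Let $\eps>0$ be a smooth function, to be chosen in Subsection \ref{ssec:eps}, and let $f_0,f_1$ be the clocks for $Z=\eps Y$. Define
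\begin{equation}\label{eq:q}
q=\cos\beta\;e^{\qi f_0/2}+\sin\beta\;\qj\,e^{\qi f_1/2},\qquad F(x)=E(qx\bar q).
\end{equation}
Each summand of $q$ vanishes near the set where its clock is undefined, so it extends smoothly by zero. The summands are orthogonal, so $|q|=1$ and $x\mapsto qx\bar q$ is a rotation of $\R^3$.

\begin{lemma}\label{lem:homotopy}
$(Y,F)$ is a signed frame, and it is homotopic to $(Y,E)$.
\end{lemma}

\begin{proof}
The first change in \eqref{eq:generators} fixes $q$ and replaces $F$ by $-F$. The second negates both clocks, so it replaces $q$ by $\sigma(q)$, and $F(x)$ by
\[
-E\big(\sigma(\sigma(q)\,x\,\sigma(\bar q))\big)=-E\big(q\,\sigma(x)\,\bar q\big)=-F(\sigma(x)).
\]
Thus $(Y,F)$ is a signed frame. The same computation applies when $f_0,f_1$ are replaced by $sf_0,sf_1$ in \eqref{eq:q}, for $s\in[0,1]$. This deforms $q$ to $\cos\beta+\qj\sin\beta=e^{\qj\beta}$. The path $e^{\qj s\beta}$, which is fixed by $\sigma$, completes the deformation to $q=1$.
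\end{proof}

\subsection{The brackets}

Define a $3\times3$ matrix function $A$ by $[Y,E(x)]\equiv E(Ax)$ for constant $x\in\R^3$. Here and below, $\equiv$ denotes equality modulo $Y$. Using the operator norm, set
\[
m=1+|A|+|YA|+|Y\beta|+|Y^2\beta|.
\]
This is a continuous function on $P$, independent of the signs and of $\eps$. We write $O(\delta)$ for a quantity bounded by a universal constant times $\delta$.

\begin{lemma}\label{lem:brackets}
Suppose that $m\,(\eps+|Y\eps|)\leq\delta$ for a constant $\delta\leq1$. Then $Z=\eps Y$ and $X=F(\qi-\qk)$ satisfy
\[
\dot X\equiv F(\qj+O(\delta)),\qquad \ddot X\equiv F(\qk+O(\delta)).
\]
\end{lemma}

\begin{proof}
Put $B=\eps A$. Since $\eps\leq1$, the hypothesis bounds each of
\[
Z\beta=\eps Y\beta,\qquad Z^2\beta=\eps(Y\eps)Y\beta+\eps^2Y^2\beta,\qquad B,\qquad ZB=\eps(Y\eps)A+\eps^2YA
\]
by $\delta$. Bracketing with $Z$ preserves the multiples of $Y$, and $[Z,E(w)]\equiv E(Zw+Bw)$ for any $\R^3$--valued function $w$. Writing $X=E(u)$ with $u=q(\qi-\qk)\bar q$, we get
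\begin{equation}\label{eq:brackets}
\dot X\equiv E(Zu+Bu),\qquad \ddot X\equiv E\big(Z^2u+2B\,Zu+(ZB)u+B^2u\big).
\end{equation}

Fix $p\in P$ and restrict to a short integral curve of $Z$ that passes through $p$ at time $t=0$. Along it, each clock that is defined at $p$ equals $t$ plus a constant. Therefore
\[
q(t)=r(t)\,e^{\qi t/2},\qquad r(t)=\cos\beta(t)\,c_0+\sin\beta(t)\,c_1,
\]
with $c_0,c_1$ constant unit quaternions. In particular $r(0)=q(p)$, while $r'$ and $r''$ are $O(\delta)$. Now $u=r\gamma\bar r$, where $\gamma$ is the circle
\[
\gamma(t)=e^{\qi t/2}(\qi-\qk)e^{-\qi t/2}=\qi+\sin t\;\qj-\cos t\;\qk .
\]
Since $\gamma'(0)=\qj$ and $\gamma''(0)=\qk$, the Leibniz rule gives, at $p$,
\[
Zu=q\,\qj\,\bar q+O(\delta),\qquad Z^2u=q\,\qk\,\bar q+O(\delta).
\]
The terms of \eqref{eq:brackets} that contain $B$ are then $O(\delta)$ as well, and the lemma follows.
\end{proof}

Note that the derivatives of the clocks transverse to $Y$, over which we have no control, never appear.

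\subsection{Proof of Theorem \ref{thm:spin}}\label{ssec:eps}

The hypothesis of Lemma \ref{lem:brackets} can be met for any $\delta\in(0,1]$. If $P$ is compact, a small constant $\eps$ will do. In general, take smooth compactly supported functions $\eps_1,\eps_2,\ldots\geq0$ with locally finite supports and no common zero. Scale them so that
\begin{equation}\label{eq:eps}
m\,(\eps_l+|Y\eps_l|)<3^{-l}\delta,
\end{equation}
and let $\eps=\sum\eps_l$.

Interpolate linearly from $(Y,F(\qi),F(\qj),F(\qk))$ to $(Z,X,\dot X,\ddot X)$. Both ends change by the same signs \eqref{eq:signs}, and hence so does the interpolation. At time $s\in[0,1]$ the first vector is a positive multiple of $Y$. By Lemma \ref{lem:brackets} the other three are, modulo $Y$, the images under $F$ of
\[
\qi-s\qk,\qquad \qj+O(\delta),\qquad \qk+O(\delta).
\]
This triple has determinant $1+O(\delta)$. Fix the universal constant $\delta$ so small that the determinant is positive. The interpolation is then a homotopy of signed frames, and Lemma \ref{lem:homotopy} joins its initial point to $(Y,E)$.\hfill$\Box$

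\section{Proof of Theorems \ref{thm:main} and \ref{thm:folia}}\label{sec:proof}

Theorem \ref{thm:main} is the case $P=M$ of Theorem \ref{thm:folia}, so we prove the latter. As in \cite{CPPP}, parameters are absorbed into the foliation.

\subsection{Proof of (a)}

After a homotopy, a map $\NS^k\to\Flags(\SF)$ is a smooth family. It is then a single formal Engel structure for the foliation of $P\times\NS^k$ whose leaves are those of $\SF$ in each slice $P\times\{z\}$. Represent it by a signed frame. Theorem \ref{thm:spin} and Lemma \ref{lem:engel} deform it to a leafwise Engel structure. Read slice by slice, this is a homotopy from the given map to a map $\NS^k\to\Engel(\SF)$.\hfill$\Box$

\subsection{Proof of (b)}

Given $\Phi\in\Flags(\SF)$, the construction on $P$ yields an Engel structure $\SD$ and a path $\eta$ from $\Phi$ to $\SD$. Represent a class in $\pi_k(\Flags(\SF),\Phi)$ by a smooth family that is constant near the base point $*\in\NS^k$. It suffices to run the construction on $P\times\NS^k$ so that on $P_*=P\times\{*\}$ it repeats the one on $P$. The family is then deformed into $\Engel(\SF)$ while its base point moves along $\eta$, and transport along $\eta$ is an isomorphism onto $\pi_k(\Flags(\SF),\SD)$.

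The construction differentiates and integrates only along leaves, so we just have to extend from $P_*$ the choices it involves. Keep the metric on $T\SF$, and extend the rest in the following order.

\begin{itemize}
\item[1.] Multiply each flowbox of the first family by a small cube around $*$, and its function $\phi_\alpha$ by a bump function supported inside that cube and equal to $1$ at $*$. Add a locally finite family of flowboxes disjoint from $P_*$, with bump functions in them, so that all the functions together have no common zero. Divide them by their sum, which is $1$ on $P_*$.
\item[2.] Do the same for the second family, taking the added lids in the new set $U_0$. The old lids are compact, so they also stay in $U_0$ if their cubes are small.
\item[3.] The pullback of $\beta$ has the required values near the lids in a neighbourhood of $P_*$. Patch it, by a partition of unity, with any admissible function away from $P_*$. The new function $m$ agrees with the old one on $P_*$.
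\item[4.] Multiply each $\eps_l$ by a bump function $\NS^k\to[0,1]$, equal to $1$ at $*$, with support so small that \eqref{eq:eps} persists. Add a second sequence satisfying \eqref{eq:eps}, with locally finite supports disjoint from $P_*$, to make the total sum $\eps$ positive. Since $2\sum_{l\geq1}3^{-l}=1$, the hypothesis of Lemma \ref{lem:brackets} holds.
\end{itemize}

With these choices the clocks, the function $q$ and all the homotopies restrict on $P_*$ to the original ones.\hfill$\Box$

\begin{thebibliography}{CPPP}

\bibitem[BW]{BW} R.~Bowen, P.~Walters, \emph{Expansive one--parameter flows}, J. Differential Equations 12 (1972), 180--193.

\bibitem[CPPP]{CPPP} R.~Casals, J.L.~P\'erez, \'A.~del Pino, F.~Presas, \emph{Existence $h$--principle for Engel structures}, Invent. Math. 210 (2017), 417--451. Section numbers refer to the preprint arXiv:1507.05342 of July 2015.

\bibitem[CdPP]{CdPP} R.~Casals, \'A.~del Pino, F.~Presas, \emph{Loose Engel structures}, Compos. Math. 156 (2020), 412--434. arXiv:1712.09283.

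\bibitem[dPV]{dPV} \'A.~del Pino, T.~Vogel, \emph{The Engel--Lutz twist and overtwisted Engel structures}, Geom. Topol. 24 (2020), 2471--2546. arXiv:1712.09286.

\bibitem[Li]{Li} J.A.~Little, \emph{Nondegenerate homotopies of curves on the unit $2$--sphere}, J. Differential Geom. 4 (1970), 339--348.

\bibitem[Sa]{Sa} N.C.~Saldanha, \emph{The homotopy and cohomology of spaces of locally convex curves in the sphere -- I}, arXiv:0905.2111.

\bibitem[SS]{SS} N.C.~Saldanha, B.~Shapiro, \emph{Spaces of locally convex curves in $\NS^n$ and combinatorics of the group $B^+_{n+1}$}, J. Singul. 4 (2012), 1--22. arXiv:math/0703803.

\bibitem[Vo]{Vo} T.~Vogel, \emph{Existence of Engel structures}, Ann. of Math. (2) 169 (2009), 79--137. arXiv:math/0411217.

\end{thebibliography}

\end{document}
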